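\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\hl}{\widehat{\mathfrak{l}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}

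\begin{document}

\title[Closed conjugacy classes in Lie groups]
{A criterion for the closedness of conjugacy classes in arbitrary Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Lie group, conjugacy class, simultaneous conjugation,
twisted conjugation, adjoint orbit.}

\subjclass[2020]{22E15; 17B05; 57S20.}

\begin{abstract}
We give a necessary and sufficient condition for the class of an
element $g$ of a Lie group, under conjugation by the identity
component, to be closed. It involves only one nilpotent adjoint orbit
and one lattice, both attached to the generalized $1$-eigenspace of
$\Ad(g)$. An's theorem on $\Ad$-semisimple classes is an instance in
which the orbit is a point. The criterion comes from a reduction
theorem for classes of $n$-tuples. This also shows that completely
reducible tuples, and more generally $1$-semisimple ones, have closed
classes in every Lie group. Such a class meets each connected Lie
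subgroup in finitely many classes. Adjoint orbits are treated as well.
\end{abstract}

\maketitle

\section{Introduction}

In a reductive algebraic group, a semisimplicity condition decides
whether a conjugacy class is closed. For Lie groups without an
algebraic structure, the results we know of give only sufficient
conditions. Three statements form the background of this paper (see
\cite[Theorem 3.6]{Ri2}, \cite{An} and \cite[Theorem 1.2]{AW},
respectively).

\begin{fact}\label{F:Ri}
Let $\mathbf G$ be a complex reductive algebraic group. An $n$-tuple in
$\mathbf G$ has a closed orbit under simultaneous conjugation if and
only if its entries generate a subgroup with reductive Zariski closure.
\end{fact}

\begin{fact}\label{F:An}
Let $G$ be a connected Lie group, and let $C$ be the conjugacy class of
an element $g$ with $\Ad(g)$ semisimple. Then $C$ is a closed embedded
submanifold. If $H$ is a connected Lie group and $\alpha:H\to G$ is a
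homomorphism with discrete kernel, the components of $\alpha^{-1}(C)$
are conjugacy classes of $H$. The analogous statements hold for adjoint
orbits.
\end{fact}

\begin{fact}\label{F:AW}
If a finite group $A$ acts by automorphisms on a connected Lie group
$G$, then each cohomology class of cocycles $A\to G$ is a closed
submanifold of $G^{|A|}$.
\end{fact}

Our aim is to replace the sufficient condition in Fact \ref{F:An} by a
criterion valid for every element, and to extend that fact to tuples
and to disconnected groups.

Lie groups are real and second countable. Let $G$ be one, with identity
component $G_0$ and Lie algebra $\g$. It acts on $G^n$ and $\g^n$ by
simultaneous conjugation, written $h\cdot x$. A \emph{class} in $G^n$,
or an \emph{adjoint orbit} in $\g^n$, is an orbit of $G_0$. For
connected $G$ and $n=1$ these are the usual notions. Twisted conjugacy
classes of an automorphism $\sigma$ of $G_0$ correspond to classes in
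$G_0\rtimes_\sigma\ZZ$. Centers are denoted by $Z(\cdot)$ and
centralizers by $Z_G(\cdot)$.

For $g\in G$, put
$$\fl_g=\ker(\Ad(g)-1)^{\dim\g},\qquad D=\log(\Ad(g)|_{\fl_g}),\qquad
J=\sum_{j\geq0}\frac{D^j}{(j+1)!}.$$
Here $\fl_g$ is a subalgebra and $D$ is a nilpotent derivation of it.
Form the Lie algebra $\hl_g=\fl_g\rtimes\RR\delta$, where
$[\delta,X]=DX$. Let $O_g$ be the adjoint orbit of $\delta$ in $\hl_g$,
and let
$$\Lambda_g=\{Y\in Z(\fl_g)\mid\exp_G(JY)=e\},$$
a discrete subgroup of $Z(\fl_g)$. Our first main result is the
following.

\begin{theorem}\label{T:main1}
Let $G$ be a Lie group, $g\in G$, and $X\in\g$. Then\\
(i) The class of $g$ is closed in $G$ if and only if $O_g+\Lambda_g$ is
closed in the vector space $\hl_g$;\\
(ii) If $Z(G_0)$ contains no circle subgroup, the class of $g$ is
closed if and only if $O_g$ is closed;\\
(iii) The adjoint orbit of $X$ in $\g$ is closed if and only if its
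adjoint orbit in the subalgebra $\ker(\ad X)^{\dim\g}$ is closed.
\end{theorem}

A closed class is automatically an embedded submanifold. If $\Ad(g)$ is
semisimple, then $D=0$ and $O_g=\{\delta\}$, which gives the first
assertion of Fact \ref{F:An}. Item (ii) applies, for example, when
$G_0$ is simply connected, and shows that closedness then depends only
on the automorphism $\Ad(g)$ of $\g$. We also determine the closure of
every class; see \eqref{E:closure}.

For $x=(x_1,\dots,x_n)\in G^n$, let $A_x$ be the group generated by the
$x_i$, and let $\g^x$ be its space of fixed vectors in $\g$. A
\emph{trivial factor} of an $A_x$-module is a composition factor on
which $A_x$ acts trivially. We call $x$, and its class,
\emph{$1$-semisimple} if $\g/\g^x$ has no trivial factor. This holds
whenever $\Ad(A_x)$ is completely reducible. For $n=1$ it says that
$\ker(1-\Ad(x))=\ker(1-\Ad(x))^2$, which is the meaning of the term in
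\cite{AW}; the Jordan blocks for the other eigenvalues are
unrestricted. For $X\in\g^n$ we use the same words with the operators
$\ad X_i$, ``fixed'' and ``trivial'' now meaning annihilated by all of
them.

\begin{theorem}\label{T:main2}
Let $\alpha:H\to G$ be a homomorphism of Lie groups with discrete
kernel, and let $C$ be a $1$-semisimple class in $G^n$. Then\\
(i) $C$ is a closed embedded submanifold of $G^n$;\\
(ii) The components of $\alpha^{-1}(C)\subset H^n$ are classes, and are
open in $\alpha^{-1}(C)$;\\
(iii) If $H$ is connected, there are only finitely many of these
classes up to multiplication by $(\ker\alpha)^n$;\\
(iv) A $1$-semisimple adjoint orbit $O\subset\g^n$ is a closed embedded
submanifold, and for every subalgebra $\fh$ the set $O\cap\fh^n$ has
finitely many components, each an adjoint orbit in $\fh^n$.

Conversely, a class in $G$ which satisfies (ii) for the inclusion of
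every closed subgroup is $1$-semisimple.
\end{theorem}

Three special cases are worth recording.

\begin{corollary}\label{C:main}
Let $G$ be a connected Lie group. Then\\
(i) If $\sigma$ is an automorphism of $G$ with
$\ker(1-d\sigma)=\ker(1-d\sigma)^2$, the set
$\{h\sigma(h)^{-1}\mid h\in G\}$ is a closed embedded submanifold;\\
(ii) An $\Ad$-semisimple conjugacy class meets a connected Lie subgroup
$H$, closed or not, in finitely many conjugacy classes of $H$;\\
(iii) If $Z(G)$ contains no circle subgroup, every regular element has
a closed conjugacy class. Thus the closed classes cover a dense open
subset of $G$.
\end{corollary}

Theorem \ref{T:main2} contains Facts \ref{F:An} and \ref{F:AW}, and
carries the ``if'' part of Fact \ref{F:Ri} over to all Lie groups. The
finiteness in (iii) goes beyond Fact \ref{F:An} even under the
hypotheses made there. For algebraic groups, finiteness theorems of
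this kind are due to Richardson \cite{Ri1} and, for tuples, Slodowy
\cite{Sl}, and a twisted form of Fact \ref{F:Ri} is given in \cite{BY}.
Closedness of adjoint and coadjoint orbits of general Lie groups was
studied earlier by Neeb \cite{Ne}.

The model for Theorem \ref{T:main1} is the classical passage, in an
algebraic group, to the centralizer of the semisimple part of an
element. For reductive groups and tuples, Luna's slice theorem
\cite{Lu} plays this role. A general Lie group has no Jordan
decomposition, and its classes need not be locally closed. We use the
following substitute. A closed connected subgroup $L$ of $G$, with Lie
algebra $\fl$, is \emph{adapted} to $x\in G^n$ (or to $X\in\g^n$) if
$\fl$ is invariant under all $\Ad(x_i)$ (or all $\ad X_i$) and $\g/\fl$
has no trivial factor.

\begin{theorem}\label{T:main3}
Let $G$ be a Lie group, let $x$ belong to $G^n$ or to $\g^n$, and let
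$L$ be adapted to $x$. Then\\
(i) $\overline{G_0\cdot x}=G_0\cdot\overline{L\cdot x}$;\\
(ii) $G_0\cdot x$ is closed if and only if $L\cdot x$ is closed.
\end{theorem}

Everything rests on the next statement, in which \emph{bounded} means
relatively compact.

\begin{theorem}\label{T:main4}
Let $G$ be a Lie group, and let $L$ be adapted to $x\in G^n$. If
$(h_k)$ is a sequence in $G_0$ such that $(h_k\cdot x)$ is bounded,
then $h_k=b_kl_kz_k$, where $(b_k)$ is bounded in $G_0$, $l_k\in L$,
and $z_k\in Z(G_0)\cap Z_G(x)$.
\end{theorem}

The paper is arranged as follows. Section 2 contains the proof of
Theorem \ref{T:main4}. An induction leads either to a semisimple group
or to a fixed point equation for affine maps. Infinite centers of Levi
subgroups are dealt with afterwards by averaging. Section 3 combines
this with a tangent space argument to give Theorem \ref{T:main3}.

In Section 4 we apply Theorem \ref{T:main3} to the subgroup with Lie
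algebra $\fl_g$, and linearize its action by an exponential map. This
yields Theorem \ref{T:main1}. In Section 5 we take $L=Z_G(x)_0$ and
obtain Theorem \ref{T:main2}. Facts \ref{F:Ri}--\ref{F:AW} are not used
in the proofs.

\section{Bounded sequences of conjugates}

Besides basic Lie theory, two standard tools are used throughout.
First, a locally closed orbit of a smooth Lie group action is an
embedded submanifold, diffeomorphic to the quotient of the group by a
stabilizer. Second, images of semialgebraic sets under rational maps
are semialgebraic; a nonempty semialgebraic set $S$ has finitely many
components, all semialgebraic and path connected; and
$\dim(\overline S\setminus S)<\dim S=\dim\overline S$ (see
\cite[Chapter 2]{BCR}). In particular, a semialgebraic orbit is locally
closed.

A sequence $(h_k)$ in $G_0$ is \emph{bounded modulo} a closed subgroup
$L\subset G_0$ if its image in $G_0/L$ is bounded, that is, if
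$h_k=b_kl_k$ with $(b_k)$ bounded and $l_k\in L$.

\begin{lemma}\label{L:trace}
Let $V$ be a finite dimensional real vector space, and let
$a'\in GL(V)^n$ be a limit of conjugates of $a\in GL(V)^n$. Then $V$
has the same number of trivial factors for $a'$ as for $a$.
\end{lemma}

\begin{proof}
By continuity, the two representations of the free group on $n$ letters
have the same trace. In characteristic zero, the trace determines the
composition factors with their multiplicities.
\end{proof}

\begin{lemma}\label{L:cr}
Suppose that $G_0$ is semisimple with finite center, and that
$\Ad(A_x)$ is completely reducible. If $h_k\in G_0$ and $(h_k\cdot x)$
is bounded, then $(h_k)$ is bounded modulo $Z_G(x)_0$.
\end{lemma}

\begin{proof}
The group $E=\Ad(G_0)=\Aut(\g)_0$ is semialgebraic. The $E$-orbit of
any $a'\in\Aut(\g)^n$ is semialgebraic of dimension
$\dim\g-\dim\g^{a'}$. Let $a=\Ad(x)$. By complete reducibility, $\g$
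has exactly $\dim\g^a$ trivial factors for $a$. If $a'\in\Aut(\g)^n$
lay in $\overline{E\cdot a}\setminus E\cdot a$, so would its whole
orbit, and we would get $\dim\g^{a'}>\dim\g^a$. This contradicts Lemma
\ref{L:trace}. Hence $E\cdot a$ is closed in $\Aut(\g)^n$, and $(h_k)$
is bounded modulo the stabilizer $G'$ of $a$ in $G_0$.

The Lie algebra of $G'$ is $\g^x$, so $G'_0=Z_G(x)_0$. As a finite
covering of the semialgebraic group $Z_E(a)$, the group $G'$ has
finitely many components. The lemma follows.
\end{proof}

The next lemma is a well-known consequence of a theorem of Borel and
Tits \cite{BT}. Parabolic subgroups play a similar part in \cite{Ri2}.

\begin{lemma}\label{L:parabolic}
Suppose that $G_0$ is semisimple with finite center, and that
$\Ad(A_x)$ is not completely reducible. Then $A_x$ normalizes a closed
connected subgroup $P\subsetneq G_0$ with $G_0/P$ compact.
\end{lemma}

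\begin{proof}
The Zariski closure of $\Ad(A_x)$ in $\Aut(\g_\CC)$ is not reductive.
Its unipotent radical $\mathbf U_0$ is therefore a nontrivial connected
unipotent subgroup of $\mathbf E=\Aut(\g_\CC)_0$. Put
$\mathbf N_j=N_{\mathbf E}(\mathbf U_{j-1})$ and
$\mathbf U_j=\mathbf U_{j-1}R_u(\mathbf N_j)$. The Borel--Tits theorem
says that the $\mathbf N_j$ stabilize at a parabolic subgroup
$\mathbf P$ with $\mathbf U_0\subset R_u(\mathbf P)$ (see
\cite[\S30.3]{Hu}). Thus $\mathbf P\neq\mathbf E$. Complex conjugation
and $\Ad(A_x)$ preserve $\mathbf U_0$, hence every step of the
construction. So the Lie algebra of $\mathbf P$ is the complexification
of a proper $A_x$-invariant parabolic subalgebra $\fp$ of $\g$. Take
$P=N_{G_0}(\fp)_0$. The Iwasawa decomposition gives $G_0=KP$, and $K$
is compact because the center is finite.
\end{proof}

Consider the following condition on $G$.
\begin{itemize}
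\item[(F)] Every connected semisimple Lie subgroup of $G$ has finite
center.
\end{itemize}
It holds if $G_0$ has a faithful finite dimensional representation, and
it passes to Lie subgroups. It also passes to quotients. Indeed,
semisimple subalgebras lift by Levi's theorem, and a quotient of a
connected semisimple group with finite center has finite center.

\begin{proposition}\label{P:F}
Let $G$ satisfy (F), and let $L$ be adapted to $x\in G^n$. If
$h_k\in G_0$ and $(h_k\cdot x)$ is bounded, then $(h_k)$ is bounded
modulo $L$.
\end{proposition}

\begin{proof}
We use induction on $\dim\g+\dim(\g/\fl)$, and may assume $G=G_0A_x$
and $L\neq G_0$. If $H$ is a closed connected subgroup normalized by
$A_x$, we give $HA_x$ the Lie group structure in which $H$ is open. The
orbit $H\cdot x$ lies in $Hx_1\times\dots\times Hx_n$. This set is
closed in both $G^n$ and $(HA_x)^n$, and inherits the same topology
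from them. So boundedness of a sequence in $H\cdot x$ means the same in
both groups.

\emph{Step (a). Two reductions.} Suppose $A_x$ normalizes a closed
connected subgroup $H$ with $L\subsetneq H\subsetneq G_0$. Then $H$ is
adapted to $x$. By induction $h_k=b_kh_k'$ with $(b_k)$ bounded and
$h_k'\in H$. The sequence $(h'_k\cdot x)$ is bounded, and $L$ is
adapted to $x$ in $HA_x$, so a second use of the induction hypothesis
finishes the proof. If $L$ contains a nontrivial closed connected
normal subgroup $N$ of $G$, we conclude by applying the induction
hypothesis to $G/N$ and $L/N$. We may therefore assume:
\begin{itemize}
\item[(1)] $A_x$ normalizes no closed connected subgroup strictly
between $L$ and $G_0$;
\item[(2)] $L$ contains no nontrivial closed connected normal subgroup
of $G$.
\end{itemize}

\emph{Step (b). The semisimple case.} Let $G_0$ be semisimple. Since
$\g/\fl$ has no nonzero fixed vector, $Z_G(x)_0\subset L$. So Lemma
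\ref{L:cr} settles the case in which $\Ad(A_x)$ is completely
reducible. Otherwise take $P$ from Lemma \ref{L:parabolic}, with Lie
algebra $\fp$, and write $h_k=b_kp_k$ with $(b_k)$ bounded and
$p_k\in P$. The module $\fp/(\fp\cap\fl)$ embeds in $\g/\fl$. Hence
$(P\cap L)_0$ is adapted to $x$ in $PA_x$, and by induction $(p_k)$ is
bounded modulo $(P\cap L)_0$.

\emph{Step (c). An abelian supplement to $L$.} From now on $G_0$ is not
semisimple. Let $N$ be the closure of the last nontrivial term of the
derived series of its radical. This is a nontrivial closed connected
abelian normal subgroup of $G$; call its Lie algebra $\fn$. We show that
\begin{equation}\label{E:supplement}
G_0=NL,\qquad\g=\fn\oplus\fl.
\end{equation}
By (2), $N\not\subset L$, so $NL$ is dense in $G_0$ by (1). The spaces
$\fn\cap\fl$ and $\fm=\fn+\fl$ are invariant under $N$, $L$ and $A_x$,
hence under $G$. By (2), $\fn\cap\fl=0$.

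The group $G_0$ acts continuously on the space of linear complements to
$\fn$ in $\fm$. Taking graphs identifies this space with
$\mathrm{Hom}(\fl,\fn)$. For $Y\in\fn$, the complement $\Ad(e^Y)\fl$ is
the graph of $\ad Y|_\fl$. Thus the $NL$-orbit of $\fl$, which is its
$N$-orbit, is a linear subspace of $\mathrm{Hom}(\fl,\fn)$ and is
closed. By density it is the whole $G_0$-orbit. It follows that
$G_0=N\,N_{G_0}(\fl)$, and hence $G_0=NH$ with $H=N_{G_0}(\fl)_0$. By
(1), either $H=L$ or $H=G_0$. In the latter case $L$ is normal, hence
trivial by (2), and $G_0=\overline N=N$. This proves
\eqref{E:supplement} in both cases.

\emph{Step (d). The fixed point equation.} The subgroup $N\cap L$ is
normal in $G=NLA_x$. Let $V$ be the quotient of the connected abelian
group $N/(N\cap L)$ by its maximal compact subgroup. It is a vector
space, and conjugation defines a representation $\theta:G\to GL(V)$. As
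an $A_x$-module, $V$ is a quotient of $\fn\cong\g/\fl$, so it has no
trivial factor. Let $q$ be the composite
$$G_0\longrightarrow G_0/L\cong N/(N\cap L)\longrightarrow V.$$
The last arrow is proper, so it suffices to bound $v_k=q(h_k)$.

For $h=ul$ with $u\in N$, $l\in L$, and for $w\in G_0x_i$, we have
$$whx_i^{-1}=(wuw^{-1})(wx_i^{-1})(x_ilx_i^{-1}),$$
whence $q(whx_i^{-1})=\theta(w)q(h)+q(wx_i^{-1})$. Taking $h=h_k$ and
$w=y_{k,i}:=h_kx_ih_k^{-1}$ gives
$$v_k=\theta(y_{k,i})v_k+q(y_{k,i}x_i^{-1}),\qquad1\leq i\leq n.$$
The last term is bounded. If $(v_k)$ were unbounded, then along a
subsequence we would have $\|v_k\|\to\infty$, $v_k/\|v_k\|\to v\neq0$
and $y_{k,i}\to y_i$. Then $\theta(y_i)v=v$ for all $i$. But
$\theta(y)$ is a limit of conjugates of $\theta(x)$, so this
contradicts Lemma \ref{L:trace}.
\end{proof}

To remove condition (F), let $S$ be a connected Levi subgroup of $G_0$,
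and put $\Delta=S\cap Z(G_0)$. This group need not be closed.

\begin{lemma}\label{L:Delta}
The group $\Delta$ is finitely generated and normal in $G$, and $G$
acts on it through a finite group. The quotient $G/\overline\Delta$
satisfies (F).
\end{lemma}

\begin{proof}
$\Delta$ is a subgroup of the finitely generated abelian group $Z(S)$.
Levi subgroups are conjugate under $G_0$, so $\Delta$ does not depend
on $S$ and is normal in $G$. For the same reason, each element of $G$
acts on $\Delta$ as some element of $N_G(S)$ does. Inner automorphisms
of $S$ fix $\Delta$ and have finite index in $\Aut(S)$, so only
finitely many automorphisms of $\Delta$ occur.

A connected semisimple subgroup $S'$ of $G/\overline\Delta$ is the
image of a connected semisimple subgroup $S_1$ of $G$. As $S_1$ lies in
a Levi subgroup, $S_1\cap Z(G_0)\subset\Delta$. Hence $S'$ is a
quotient of the linear group $\Ad(S_1)$, and has finite center.
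\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main4}]
Let $M=\overline{L\Delta}$. Then $M/\overline\Delta$ is the closure of
the image of $L$ in $G/\overline\Delta$, so it is connected and adapted
to the image of $x$. By Proposition \ref{P:F}, $(h_k)$ is bounded
modulo $M$. Since $M\subset UL\Delta$ for any compact neighborhood $U$
of $e$ in $G_0$, we can write
$$h_k=b_kl_kd_k,\qquad(b_k)\text{ bounded},\quad l_k\in L,\quad
d_k\in\Delta.$$

The subgroup $L$ is normal in $M$, and the natural map $p$ from
$\Delta$ to the Lie group $Q=M/L$ has dense image. So $Q$ is abelian
with finitely generated component group. It is therefore a product of a
vector group, a torus and a finitely generated discrete group, and
multiplication by any positive integer is a proper map $Q\to Q$. The
group $A_x$ acts on $\Delta$ through a finite group $\Phi$, say of
order $m$. By density it acts on $Q$ through $\Phi$ too. Let
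$\sigma_i\in\Phi$ be the image of $x_i$, and write $\Delta$ and $Q$
additively for the moment.

The elements $(l_kd_k)x_i(l_kd_k)^{-1}x_i^{-1}$ form a bounded sequence
in $M$, with image $(1-\sigma_i)p(d_k)$ in $Q$. The identity
$1-\sigma\varphi=(1-\sigma)+\sigma(1-\varphi)$ then shows that
$(1-\varphi)p(d_k)$ is bounded for every $\varphi\in\Phi$. Summing over
$\Phi$, we find that $p(md_k-\nu(d_k))$ is bounded, where
$\nu=\sum_{\varphi\in\Phi}\varphi$.

Since $\Delta/m\Delta$ is finite, $d_k=mw_k+r_k$ with $w_k\in\Delta$
and $r_k$ in a fixed finite set. Put $z_k=\nu(w_k)$. This element of
$\Delta$ is fixed by $\Phi$, so it lies in $Z(G_0)\cap Z_G(x)$. Moreover
$$m\,p(d_k-z_k)=p(md_k-\nu(d_k))+p(\nu(r_k))$$
is bounded, and hence so is $p(d_k-z_k)$. In multiplicative notation,
$l_kd_kz_k^{-1}=c_kl'_k$ with $(c_k)$ bounded in $M$ and $l'_k\in L$.
Thus $h_k=(b_kc_k)l'_kz_k$, as required.
\end{proof}

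\section{Reduction to an adapted subgroup}

We need a smooth form of the tangent space argument of Weil \cite{We}
and Richardson \cite{Ri1}; compare also \cite{An,AW}.

\begin{lemma}\label{L:tangent}
Let $f:M\to M'$ be a smooth map and $C\subset M'$ an embedded
submanifold. Let a Lie group $H$ act smoothly on $M$, preserving
$f^{-1}(C)$. If $y\in f^{-1}(C)$ and
$(df_y)^{-1}(T_{f(y)}C)=T_y(H\cdot y)$, then $H\cdot y$ contains a
neighborhood of $y$ in $f^{-1}(C)$.
\end{lemma}

\begin{proof}
Choose a submanifold $\Sigma$ through $y$ with
$T_yM=T_y\Sigma\oplus T_y(H\cdot y)$. Near $f(y)$, write $C=F^{-1}(0)$
for a submersion $F$. By hypothesis $F\circ f|_\Sigma$ is an immersion
at $y$. After shrinking $\Sigma$ we thus have
$\Sigma\cap f^{-1}(C)=\{y\}$. The action map $H\times\Sigma\to M$ is a
submersion at $(e,y)$, so $H\cdot\Sigma$ is a neighborhood of $y$. Its
intersection with $f^{-1}(C)$ is $H\cdot y$.
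\end{proof}

We identify $T_yG^n$ with $\g^n$ by right translation. The orbit of $y$
under a subgroup with Lie algebra $\fh$ then has tangent space
$\partial_y(\fh)$, where
$$\partial_y(W)=\big((1-\Ad(y_i))W\big)_{1\leq i\leq n}.$$

\begin{proof}[Proof of Theorem \ref{T:main3}]
First let $x\in G^n$.

(i) The inclusion $\supset$ is clear. Suppose $h_k\cdot x\to y$, and
write $h_k=b_kl_kz_k$ as in Theorem \ref{T:main4}. Along a subsequence
$b_k\to b\in G_0$. Since $z_k$ fixes $x$, we get
$l_k\cdot x\to b^{-1}\cdot y$. So $y\in G_0\cdot\overline{L\cdot x}$.

(ii) If $L\cdot x$ is closed, so is $C=G_0\cdot x$ by (i). Conversely,
let $C$ be closed, hence embedded. The closed submanifold
$M=Lx_1\times\dots\times Lx_n$ is $L$-invariant. Let
$y\in\overline{L\cdot x}$; then $y\in C\cap M$. By Lemma \ref{L:trace},
$y$ fixes no nonzero vector of $\g/\fl$. So $\partial_y(W)\in\fl^n$
implies $W\in\fl$, that is,
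$$T_yC\cap T_yM=\partial_y(\g)\cap\fl^n=\partial_y(\fl).$$
By Lemma \ref{L:tangent}, $L\cdot y$ contains a neighborhood of $y$ in
$C\cap M$. It therefore meets $L\cdot x$, and $y\in L\cdot x$.

Now let $L$ be adapted to $X\in\g^n$. Choose $t>0$ with
$\|t\,\ad X_i\|<\log2$ for all $i$, and put $x_i=e^{tX_i}$. Each of
$\Ad(x_i)-1$ and $\ad X_i$ is a convergent power series without
constant term in the other. Hence $L$ is adapted to $x$. If
$(h_k\cdot X)$ converges, so does $(h_k\cdot x)$. Since $Z(G_0)$ fixes
$X$, the proof of (i) applies without change. For (ii), take
$M=X+\fl^n$ and $Y\in\overline{L\cdot X}$. The tuple $(e^{tY_i})$ lies
in $\overline{L\cdot x}$, so it fixes no nonzero vector of $\g/\fl$.
Thus $[W,Y_i]\in\fl$ for all $i$ implies $W\in\fl$, and Lemma
\ref{L:tangent} applies as before.
\end{proof}

\section{Proof of Theorem \ref{T:main1}}

Fix $g\in G$, and write $\fl=\fl_g$ and $\hl=\hl_g$. Let $L$ be the
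connected Lie subgroup of $G$ with Lie algebra $\fl$, and let
$\pi:\widetilde L\to L$ be its universal covering. The simply connected
group of $\hl$ is $\widetilde L\rtimes\exp(\RR\delta)$. We have
$O_g=\Ad(\widetilde L)\delta\subset\delta+\fl$, and
\begin{equation}\label{E:lift}
\pi(e^\delta le^{-\delta})=g\pi(l)g^{-1},\qquad l\in\widetilde L.
\end{equation}

\begin{lemma}\label{L:closed}
The subgroup $L$ is closed in $G$, and is adapted to $g$.
\end{lemma}

\begin{proof}
As $\Ad(g)-1$ is invertible on $\g/\fl$, only closedness needs proof.
Put $r=\dim\g$ and $\kappa(z)=gzg^{-1}z^{-1}$. An element $z\in Z(L)$
lifts to some $\tilde z\in Z(\widetilde L)$, and the path
$e^{t\delta}\tilde ze^{-t\delta}\tilde z^{-1}$ stays in
$Z(\widetilde L)$. By \eqref{E:lift}, $\kappa(z)\in\exp Z(\fl)$. For
$Y\in Z(\fl)$ we have $\kappa(e^Y)=\exp((\Ad(g)-1)Y)$. Hence
$\kappa^{r+1}(Z(L))=\{e\}$.

Let $\fh$ be the Lie algebra of $H=\overline L$, and let
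$\fh=\fl\oplus\fh'$ be the Fitting decomposition for $\Ad(g)-1$. Then
$[\fl,\fh']\subset\fh'$, while $\fl$ is an ideal of $\fh$ by density.
So $[\fl,\fh']=0$, and by density again $\fh'$ is central in $\fh$.
Thus $\mu(l,Y)=le^Y$ defines a covering homomorphism
$L\times\fh'\to H$. Consider the homomorphism
$$L\times\fh'\to H,\qquad
(l,Y)\mapsto\kappa^{r+1}(e^Y)=\exp\big((\Ad(g)-1)^{r+1}Y\big).$$
It is trivial on $\ker\mu$, because $e^Y=l^{-1}\in Z(L)$ there. So it
descends to a continuous homomorphism of $H$ which is trivial on the
dense subgroup $L$, hence trivial. But its differential is injective on
$\fh'$. Therefore $\fh'=0$ and $H=L$.
\end{proof}

Define
$$\Psi:\delta+\fl\to Lg,\qquad\Psi(\xi)=\pi(e^\xi e^{-\delta})g.$$
Then $\Psi(\delta)=g$, and for $l\in\widetilde L$ and $Y\in Z(\fl)$,
\begin{align}
\Psi(\Ad(l)\xi)&=\pi(l)\Psi(\xi)\pi(l)^{-1},\label{E:equiv}\\
\Ad(\Psi(\xi))|_\fl&=\exp(\ad\xi|_\fl),\label{E:Ad}\\
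\Psi(\xi+Y)&=\exp_G(JY)\Psi(\xi).\label{E:center}
\end{align}
The first two formulas follow from \eqref{E:lift}. For the third, note
that $\ad\xi$ acts as $D$ on the abelian ideal $Z(\fl)$, so that
$e^{\xi+Y}=\exp\big(\int_0^1e^{tD}Y\,dt\big)e^\xi=e^{JY}e^\xi$. Let
$$\mathcal N=\{\xi\in\delta+\fl\mid\ad\xi|_\fl\text{ is nilpotent}\}.$$
This set is closed, contains $O_g$, and is invariant under translation
by $Z(\fl)$.

\begin{lemma}\label{L:embedding}
$\Psi$ induces a homeomorphism of $\mathcal N/\Lambda_g$ onto a closed
subset of $G$.
\end{lemma}

\begin{proof}
By \eqref{E:center}, the induced map is well defined and continuous. We
show that it is injective and proper. For $\xi\in\mathcal N$, formula
\eqref{E:Ad} expresses $\ad\xi|_\fl$ as a fixed polynomial, the
truncated logarithm, in $\Ad(\Psi(\xi))|_\fl$. So if
$\xi,\xi'\in\mathcal N$ and $\Psi(\xi)=\Psi(\xi')$, then
$\xi'-\xi\in Z(\fl)$, and \eqref{E:center} gives
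$\xi'-\xi\in\Lambda_g$.

Suppose $\xi_k\in\mathcal N$ and $(\Psi(\xi_k))$ is bounded. Choose a
subspace $\fw$ with $\fl=\fw\oplus Z(\fl)$, and write
$\xi_k=\delta+W_k+Y_k$ accordingly. The sequence $(\ad\xi_k|_\fl)$ is
bounded and $\ad$ is injective on $\fw$, so $(W_k)$ is bounded. Then
$$\exp_G(JY_k)=\Psi(\xi_k)\Psi(\delta+W_k)^{-1}$$
is bounded in $G$, hence in the subgroup $Z(L)_0$, which is closed by
Lemma \ref{L:closed}. Since $\exp_G\circ J$ induces an isomorphism
$Z(\fl)/\Lambda_g\to Z(L)_0$, the sequence $(Y_k)$ is bounded modulo
$\Lambda_g$. So $(\xi_k)$ has bounded image in $\mathcal N/\Lambda_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main1}]
(i) By \eqref{E:equiv}, $\Psi(O_g)=L\cdot g$. By Lemma
\ref{L:embedding}, this set is closed exactly when $O_g+\Lambda_g$ is,
and its closure is $\Psi(\overline{O_g+\Lambda_g})$. Lemma
\ref{L:closed} and Theorem \ref{T:main3} now give (i), together with
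the formula
\begin{equation}\label{E:closure}
\overline{G_0\cdot g}=G_0\cdot\Psi\big(\overline{O_g+\Lambda_g}\big).
\end{equation}

(ii) Let $T$ be the maximal compact subgroup of $Z(L)_0$, with Lie
algebra $\ft$. The space $\ft$ is invariant under $\Ad(g)$, hence under
$D$ and $J^{-1}$. So it is an abelian ideal of $\hl$ containing
$\Lambda_g$. We claim that $\ft\cap[\hl,\hl]=0$.

The logarithm of the unipotent part of $\Ad(g)$ is a derivation of $\g$
extending $D$. Letting $\delta$ act by it, we extend the adjoint action
of $\fl$ on $\g$ to a representation of $\hl$. The intersection of the
radical of a Lie algebra with its derived algebra acts nilpotently in
every finite dimensional representation
\cite[Chapter I, \S5.3]{Bou}. Hence $\ad_\g Y$ is nilpotent for
$Y\in\ft\cap[\hl,\hl]$. It is also semisimple, as $T$ is compact. So
$Y\in Z(\g)$, and the closure of $\exp(\RR Y)$ is a torus in $Z(G_0)$.
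By hypothesis this forces $Y=0$, proving the claim.

Now $O_g\subset\delta+[\hl,\hl]$ and $\Lambda_g$ is discrete in $\ft$.
By the claim, $O_g+\Lambda_g$ is the product $O_g\times\Lambda_g$ inside
the affine space $(\delta+[\hl,\hl])\times\ft$. It is closed if and
only if $O_g$ is.

(iii) For small $t>0$ and $g=e^{tX}$ we have
$\fl_g=\ker(\ad X)^{\dim\g}$. The corresponding subgroup $L$ is closed
by Lemma \ref{L:closed}, and so it is adapted to $X$. Apply Theorem
\ref{T:main3}.
\end{proof}

\begin{remark}
The lattice cannot be left out of (i). Let $G$ be the quotient of the
product of $\RR$ and the three dimensional Heisenberg group by a
lattice $\Lambda$ in its center $\RR^2$. For noncentral $g$ we have
$O_g=\delta+[\g,\g]$ and $\Lambda_g=\Lambda$. So $O_g$ is always
closed, but the class of $g$ is closed only when the line $[\g,\g]$ is
rational with respect to $\Lambda$. All elements of $G$ are regular, so
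the hypothesis on the center is also needed in Corollary
\ref{C:main}(iii).
\end{remark}

\begin{remark}
Theorem \ref{T:main1} reduces the question to a linear one, and does
not list the closed orbits $O_g$. That linear problem is as general as
it could be: every orbit of a connected group $H\subset GL(V)$ on $V$
is a conjugacy class of $\Ad$-unipotent elements in $V\rtimes H$.
\end{remark}

\section{Proof of Theorem \ref{T:main2}}

We begin with two lemmas. The first extends the finiteness of the group
$\Gamma(C)=g^{-1}C\cap Z(G)$, proved in \cite{An} for $\Ad$-semisimple
classes.

\begin{lemma}\label{L:finite}
Let $G$ be connected, and let $x\in G^n$ be $1$-semisimple with class
$C$. Then $\Ad(C)\subset GL(\g)^n$ is semialgebraic, and $Z_G(x)$ has
finite index in the stabilizer $G'\subset G$ of $\Ad(x)$.
\end{lemma}

\begin{proof}
The connected group $G$ acts trivially on $\g/[\g,\g]$. By
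$1$-semisimplicity, $\g=[\g,\g]+\g^x$, so $G=[G,G]Z_G(x)_0$. Thus
$\Ad(C)$ is an orbit of $\Ad([G,G])$. The derived algebra of a linear
Lie algebra is algebraic \cite[Corollary 7.9]{Bo}. Hence $\Ad([G,G])$
is the identity component of a real algebraic group, and $\Ad(C)$ is
semialgebraic.

The Lie algebra of $G'$ consists of the $W$ with
$\partial_x(W)\in Z(\g)^n$. Since $Z(\g)\subset\g^x$ and $\g/\g^x$ has
no nonzero fixed vector, it equals $\g^x$. So the identity component of
$G'/Z(G)$ is adapted to the image $\bar x$ of $x$ in $(G/Z(G))^n$. The
group $G/Z(G)$ satisfies (F), and $G'/Z(G)$ fixes $\bar x$. By
Proposition \ref{P:F}, every sequence in $G'/Z(G)$ is bounded modulo
the identity component. So $G'/Z(G)$ has finitely many components. As
$G'_0Z(G)\subset Z_G(x)$, the index is finite.
\end{proof}

\begin{lemma}\label{L:curve}
If $g\in G$ is not $1$-semisimple, there is $X\in\g$ such that
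$t\mapsto e^{tX}ge^{-tX}$ is a nonconstant curve in $Z_G(g)$.
\end{lemma}

\begin{proof}
The hypothesis means that $D\neq0$. Let $\fa\subset\fl_g$ be a
$D$-invariant subalgebra of least dimension with $D\fa\neq0$, and let
$\fr$ be its radical. The derivation of $\fa/\fr$ induced by $D$ is
$\ad u$ for a nilpotent element $u$. If $u\neq0$, the Jacobson--Morozov
theorem gives $v$ with $[v,u]=2u$; let $\fa'$ be the preimage of
$\RR u+\RR v$. If $u=0$, let $\fa'=\RR W+\fr$ for some $W\in\fa$ with
$DW\neq0$. In either case $\fa'$ is a solvable $D$-invariant subalgebra
with $D\fa'\neq0$. By minimality, $\fa$ is solvable.

Since $D$ is nilpotent on $\fa/[\fa,\fa]\neq0$, some hyperplane $\fb$
of $\fa$ contains $[\fa,\fa]+D\fa$. It is a $D$-invariant ideal, so
$D\fb=0$ by minimality. Hence the connected subgroup $B$ with Lie
algebra $\fb$ centralizes $g$. Take $X\in\fa\setminus\fb$. Then
$DX\neq0$, so $\Ad(g)X\neq X$ and the curve is nonconstant. Finally,
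$\Ad(g)X\in X+\fb$ gives
$e^{tX}ge^{-tX}=e^{tX}e^{-t\Ad(g)X}g\in Bg\subset Z_G(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main2}]
(i) For $x\in C$, the subgroup $L=Z_G(x)_0$ is adapted to $x$, and
$L\cdot x=\{x\}$. Apply Theorem \ref{T:main3}.

(ii) Regard the Lie algebra $\fh$ of $H$ as a subalgebra of $\g$. Let
$y\in\alpha^{-1}(C)$ and $x=\alpha(y)$. If $\partial_x(W)\in\fh^n$,
then $W$ defines a fixed vector of $\g/(\fh+\g^x)$. This module has no
trivial factor, so $W\in\fh+\g^x$. Therefore
$\partial_x(\g)\cap\fh^n=\partial_y(\fh)$. By (i) and Lemma
\ref{L:tangent}, every class in $\alpha^{-1}(C)$ is open in
$\alpha^{-1}(C)$. These classes are connected and partition
$\alpha^{-1}(C)$, so they are its components.

(iii) If $\alpha^{-1}(C)$ is nonempty, then $C\subset G_0^n$, so we may
take $G$ connected. Replacing $H$ by $\alpha(H)$, we have to show that
$C\cap H^n$ consists of finitely many $H$-orbits when $H$ is a
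connected Lie subgroup of $G$. Let $\fm$ be the normalizer of $\fh$ in
$\g$, and put
$$R=\{a\in GL(\g)\mid(a-1)\fm\subset\fh\},\qquad H_1=\Ad^{-1}(R).$$
Then $R$ is a real algebraic group. The closed subgroup $H_1$ contains
and normalizes $H$, so its Lie algebra satisfies
$\fh\subset\fh_1\subset\fm$.

By (i) and Lemma \ref{L:finite}, the orbits $C$ and $\Ad(C)$ are
locally closed, and $\Ad:C\to\Ad(C)$ is the finite covering
$G/Z_G(x)\to G/G'$. The set $C\cap H_1^n$ is the preimage of the
semialgebraic set $\Ad(C)\cap R^n$, so it has finitely many components.
By (ii) these are $(H_1)_0$-orbits.

It remains to see that $(H_1)_0\cdot y=H\cdot y$ for $y\in C\cap H^n$.
The group $A_y\subset H$ acts trivially on $\fh_1/\fh$, whereas
$\fh_1/\fh_1^y\subset\g/\g^y$ has no trivial factor. So
$\fh_1=\fh+\fh_1^y$. Since $H$ is normal in $H_1$, this gives
$(H_1)_0=HZ_{H_1}(y)_0$, and the two orbits coincide.

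(iv) Let $X\in O$. Theorem \ref{T:main3} with $L=Z_G(X)_0$ shows that
$O$ is closed, hence embedded. If $Y\in O\cap\fh^n$ and
$[W,Y_i]\in\fh$ for all $i$, then $W\in\fh+\g^Y$, as in (ii). So by
Lemma \ref{L:tangent} the components of $O\cap\fh^n$ are adjoint orbits
in $\fh^n$. Moreover $\g=[\g,\g]+\g^X$. As in Lemma \ref{L:finite}, $O$
is then an orbit of $\Ad([G_0,G_0])$ and is semialgebraic. Hence
$O\cap\fh^n$ has finitely many components.

For the converse, let $C$ be the class of an element $g$ which is not
$1$-semisimple, and take $H=Z_G(g)$. The class of $g$ in $H$ is
$\{g\}$. By Lemma \ref{L:curve}, it is not a component of $C\cap H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
For (i), apply Theorem \ref{T:main2}(i) to the generator $s$ of $\ZZ$
in $G\rtimes_\sigma\ZZ$, noting that $hsh^{-1}=h\sigma(h)^{-1}s$. Item
(ii) is a case of Theorem \ref{T:main2}(iii).

For (iii), recall that $g$ is regular when $\dim\fl_g$ is minimal. The
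regular elements form a dense open set, and for them $\fl_g$ is a
Cartan subalgebra \cite[Chapter VII, \S4]{Bou}. Then $\hl_g$, the
extension of a nilpotent Lie algebra by a nilpotent derivation, is
nilpotent. Orbits of a connected unipotent group on a real vector space
are closed \cite[Theorem 3.1.4]{CG}. So $O_g$ is closed, and Theorem
\ref{T:main1}(ii) applies.
\end{proof}

\end{document}
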